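\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\NQ}{\mathfrak{N}_Q}
\newcommand{\rep}{\mathtt{rep}}
\newcommand{\iss}{\mathtt{iss}}
\newcommand{\azu}{\mathtt{azu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Smoothness, coadjoint orbits and sums of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{LB:2002} L. Le Bruyn proved that a Marsden-Weinstein reduction for quiver
representations which contains a simple representation is smooth, in the ordinary
sense or in that of C. Procesi, exactly when it is a coadjoint orbit for the necklace
Lie algebra. We give a short proof which needs no \'etale local description, no
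determination of symplectic leaves and no case analysis. The character of a direct sum
is the sum of the characters, and the coadjoint action is linear. This forces the
non-simple locus to contain a hypersurface through each of its points that is smooth in
the reduction, whereas its codimension is at least two.
\end{abstract}

\maketitle

\section{Introduction.}

The work of Yu. Berest and G. Wilson \cite{BW:2000} on ideals of the Weyl algebra raised
the problem of realizing Calogero-Moser space as a coadjoint orbit. V. Ginzburg
\cite{Ginzburg:2001}, and R. Bocklandt and L. Le Bruyn \cite{BLB:2002}, solved it for a
whole class of quiver varieties. Le Bruyn \cite{LB:2002} then showed that this class is
singled out by smoothness, commutative or noncommutative. The purpose of this note is to
simplify the proof of his theorem.

Let $\vec{Q}$ be a finite quiver with vertices $v_1,\hdots,v_k$ and arrow set $Q_a$,
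loops being allowed. Its double $\bar{Q}$ has an additional reversed arrow $a^*$ for each
$a \in Q_a$. The space $\NQ = \C\bar{Q}/[\C\bar{Q},\C\bar{Q}]$ has a basis of
\emph{necklaces}, the oriented cycles of $\bar{Q}$ up to rotation. For a necklace $w$ and
an arrow $b$ of $\bar{Q}$, let $\partial_b w$ be the sum of the paths left over when one
occurrence of $b$ is cut out of $w$. The bracket
\[
[w,w'] = \sum_{a \in Q_a} \big( \partial_a w \, \partial_{a^*} w'
 - \partial_{a^*} w \, \partial_a w' \big)
\]
makes $\NQ$ into the \emph{necklace Lie algebra}. Its coadjoint action on $\NQ^*$ is
given by $(w \cdot \xi)(w') = \xi([w',w])$.

Fix $\lambda \in \C^k$, write $e_i$ for the vertex idempotents and form the
\emph{deformed preprojective algebra}
\[
\Pi_{\lambda} = \C\bar{Q} \Big/
 \Big( \sum_{a \in Q_a} [a,a^*] - \sum_i \lambda_i e_i \Big).
\]
Its representations of dimension vector $\alpha = (a_1,\hdots,a_k) \in \N^k$ form an
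affine scheme $\rep_{\alpha}\,\Pi_{\lambda}$, and $\iss_{\alpha}\,\Pi_{\lambda}$ denotes
the affine quotient by $GL(\alpha) = \prod_i GL_{a_i}$. The coordinate ring of this
quotient is generated by the functions $t_w(M) = \tr w(M)$, where $w \in \NQ$. We can
therefore identify the point determined by $M$ with the \emph{character}
$w \mapsto t_w(M)$, and a tangent vector $y$ with the functional $w \mapsto dt_w(y)$.
In this way $\iss_{\alpha}\,\Pi_{\lambda}$ and its tangent spaces lie in $\NQ^*$. As in
\cite{Ginzburg:2001}, being a \emph{coadjoint orbit} is meant infinitesimally: the
variety is smooth and connected, and its tangent space at each point $\xi$ is
$\NQ \cdot \xi$.

Let $\Sigma_{\lambda}$ consist of the dimension vectors of the simple
$\Pi_{\lambda}$-modules, and call an element \emph{minimal} if it is not a sum of two or
more elements of $\Sigma_{\lambda}$. The algebra $\int_{\alpha} \Pi_{\lambda}$ and the
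notion of $\alpha$-smoothness are recalled in the next section.

\begin{theorem}[L. Le Bruyn] \label{main}
For $\alpha \in \Sigma_{\lambda}$ these conditions are equivalent.
\begin{enumerate}
\item $\alpha$ is minimal in $\Sigma_{\lambda}$.
\item The subvariety $\iss_{\alpha}\,\Pi_{\lambda}$ of $\NQ^*$ is a coadjoint orbit.
\item The variety $\iss_{\alpha}\,\Pi_{\lambda}$ is smooth.
\item The variety $\iss_{\alpha}\,\Pi_{\lambda}$ is smooth and
$\int_{\alpha} \Pi_{\lambda}$ is an Azumaya algebra over it.
\item The algebra $\Pi_{\lambda}$ is $\alpha$-smooth.
\end{enumerate}
\end{theorem}

We have made two conventions of \cite{LB:2002} explicit. The hypothesis
$\alpha \in \Sigma_{\lambda}$ is in force throughout the proofs there, and it is needed:
take one vertex, no arrows, $\lambda = 0$ and $\alpha = 2$. Minimality has the meaning in
which it is used there and defined in \cite{BS:2021}. Componentwise minimality implies
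it, but is too strong. Indeed, for $v_1 \to v_2 \to v_3$ and $\lambda = (1,0,-1)$ there
is a unique module of dimension vector $(1,1,1)$, and it is simple, although
$(0,1,0) \in \Sigma_{\lambda}$.

The hard implication is $(3) \Rightarrow (1)$. The proof in \cite{LB:2002} passes to a
local quiver by the \'etale description of W. Crawley-Boevey \cite{CB:2003}. A case
analysis, using the tame subquivers of \cite{LB:2001}, then reduces it to the
singularity theorem \cite[Prop. 8.6]{CB:2003} for indivisible imaginary roots.
G. Bellamy and T. Schedler \cite{BS:2021} generalize these arguments to quiver varieties
with a stability parameter.

Closer to our method is the use of Poisson brackets to compare smooth and Azumaya loci,
due to P. Etingof and V. Ginzburg \cite{EG:2002} and to K. Brown and I. Gordon
\cite{BG:2003}. We borrow the well-known principle that a generically nondegenerate
bracket on a smooth variety can degenerate only along a divisor. To apply it one has to
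know that the bracket does degenerate at the non-simple points. This can be read off from
the identification of symplectic leaves with representation types, by M. Martino
\cite{Martino:2008} and in \cite{BS:2021}, but that again rests on local normal forms.
Likewise, H.-C. Herbig, G. Schwarz and C. Seaton \cite{HSS:2020} study the smooth locus
of other symplectic quotients through a symplectic slice theorem. The point of this note
is that all local analysis can be replaced by the evident inclusion
\[
\NQ \cdot (\xi_1 + \hdots + \xi_r) \subset \NQ \cdot \xi_1 + \hdots + \NQ \cdot \xi_r .
\]

Apart from general facts on representation schemes, we quote only that
$\rep_{\alpha}\,\Pi_{\lambda}$ is an irreducible variety. The original proof needs this
as well, already for $(1) \Rightarrow (2)$. We also recover the two pointwise results
\cite[Thms. 3.2 and 4.2]{LB:2002}. The implications are distributed over the sections as
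follows, the unlabelled one being trivial.
\[
(1) \overset{\S 2}{\Longrightarrow} (2) \Longrightarrow (3)
\overset{\S 3}{\Longrightarrow} (1)
\qquad\qquad
(1) \overset{\S 2}{\Longrightarrow} (4) \overset{\S 2}{\Longrightarrow} (5)
\overset{\S 4}{\Longrightarrow} (1)
\]

\section{Smoothness at simple representations}

Let $A$ be a quotient of the path algebra of a finite quiver, $\alpha \neq 0$ a dimension
vector and $n = \sum_i a_i$. Consider the category of $\C^k$-algebras with a trace which
satisfy $\tr(e_i) = a_i$ and the Cayley-Hamilton identity of degree $n$. The universal
such algebra receiving a map from $A$ is denoted by $\int_{\alpha} A$. One calls $A$
\emph{$\alpha$-smooth} if, in this category, morphisms out of $\int_{\alpha} A$ lift
along surjections with nilpotent kernel. Write
$\pi : \rep_{\alpha}\,A \to \iss_{\alpha}\,A$ for the quotient map and
$PGL(\alpha) = GL(\alpha)/\C^*$. The following standard facts hold for every such $A$,
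see \cite{Artin:1969,LBP:1990,Procesi:1987} or the book \cite{LB:2008}.

\begin{theorem}[M. Artin, L. Le Bruyn, C. Procesi] \label{general} \leavevmode
\begin{enumerate}
\item The points of $\iss_{\alpha}\,A$ are the isomorphism classes of semisimple modules
of dimension vector $\alpha$, and $\pi$ is semisimplification. The traces of oriented
cycles generate $\C[\iss_{\alpha}\,A]$.
\item The simple modules form an open subset $\azu_{\alpha}\,A$ of $\iss_{\alpha}\,A$,
the \emph{Azumaya locus}, over which $\pi$ is a principal $PGL(\alpha)$-bundle. It is
the largest open subset over which $\int_{\alpha} A$ is Azumaya of rank $n^2$.
\item $A$ is $\alpha$-smooth if and only if the scheme $\rep_{\alpha}\,A$ is smooth.
\end{enumerate}
\end{theorem}

The one result about $\Pi_{\lambda}$ that we quote is part of \cite[Thm. 1.2]{CB:2001}.

\begin{theorem}[W. Crawley-Boevey] \label{irreducible}
If $\alpha \in \Sigma_{\lambda}$, then $\rep_{\alpha}\,\Pi_{\lambda}$ is reduced and
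irreducible. Hence so is $\iss_{\alpha}\,\Pi_{\lambda}$.
\end{theorem}

Let $E = \rep_{\alpha}\,\C\bar{Q}$ and $\g = \bigoplus_i M_{a_i}(\C)$, all matrices being
viewed as blocks in $M_n(\C)$. The Lie algebra $\g$ acts on $E$ by
$(h \cdot M)_b = [h,M_b]$. We have a symplectic form on $E$ and a moment map
$\mu : E \to \g$,
\[
\omega(x,y) = \sum_{a \in Q_a} \tr(x_a y_{a^*} - x_{a^*} y_a),
\qquad
\mu(M) = \sum_{a \in Q_a} [M_a,M_{a^*}],
\]
and $\rep_{\alpha}\,\Pi_{\lambda}$ is the scheme-theoretic fiber of $\mu$ over
$\sum_i \lambda_i e_i$. Cyclicity of the trace gives
$\tr(h \, d\mu_M(y)) = \omega(h \cdot M,y)$ for $h \in \g$ and $y \in E$. Moreover, the
kernel of $h \mapsto h \cdot M$ is $\End(M)$. So at every point $M$ of the fiber
\begin{equation} \label{tangent}
\begin{split}
T_M\,\rep_{\alpha}\,\Pi_{\lambda} &= \ker d\mu_M = (\g \cdot M)^{\perp}, \\
\dim T_M\,\rep_{\alpha}\,\Pi_{\lambda} &= \dim E - \dim \g + \dim \End(M).
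\end{split}
\end{equation}
Put $d(\alpha) = \dim E - 2(\dim \g - 1)$, and note that this number is \emph{even}.

The next proposition is Marsden-Weinstein reduction combined with the argument of
\cite{Ginzburg:2001,BLB:2002}. We include the proof.

\begin{proposition} \label{simple}
Let $M \in \rep_{\alpha}\,\Pi_{\lambda}$ be simple, with character $\xi$.
\begin{enumerate}
\item $\rep_{\alpha}\,\Pi_{\lambda}$ is smooth at $M$, and
$\iss_{\alpha}\,\Pi_{\lambda}$ is smooth of dimension $d(\alpha)$ at $\xi$.
\item There is an isomorphism from the cotangent space to the tangent space of
$\iss_{\alpha}\,\Pi_{\lambda}$ at $\xi$ which sends $dt_w$ to $w \cdot \xi$ for all
$w \in \NQ$. In particular, the tangent space is $\NQ \cdot \xi$.
\end{enumerate}
Hence $(1) \Rightarrow (2)$ and $(1) \Rightarrow (4) \Rightarrow (5)$ hold in
theorem~\ref{main}.
\end{proposition}

\begin{proof}
By Schur's lemma and \eqref{tangent}, $d\mu_M$ has rank $\dim \g - 1$. Thus $\mu$, as a
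map to the trace zero hyperplane of $\g$, is a submersion at $M$, and its fiber is smooth
there. By theorem~\ref{general}(2) the quotient is smooth at $\xi$, and $d\pi$
identifies its tangent space with $(\g \cdot M)^{\perp}/\g \cdot M$. This space has
dimension $d(\alpha)$, and $\omega$ induces a nondegenerate form on it.

On $E$ we have $dt_w(y) = \sum_b \tr((\partial_b w)(M)\, y_b)$ at the point $M$. Define
$H_w \in E$ by
\[
(H_w)_a = (\partial_{a^*} w)(M), \qquad (H_w)_{a^*} = -(\partial_a w)(M)
\qquad (a \in Q_a).
\]
Substitution gives
\[
\omega(H_w,-) = dt_w \qquad \text{and} \qquad dt_{w'}(H_w) = \xi([w',w]).
\]
As $t_w$ is invariant, the first formula shows that $H_w$ lies in
$(\g \cdot M)^{\perp}$, and that $d\pi(H_w)$ corresponds to $dt_w$ under the induced
form. The second says that $d\pi(H_w) = w \cdot \xi$. The $dt_w$ span the cotangent
space because the $t_w$ generate the coordinate ring. This proves both assertions.

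Finally, $\alpha \in \Sigma_{\lambda}$ is minimal exactly when all modules of dimension
vector $\alpha$ are simple, that is, when
$\azu_{\alpha}\,\Pi_{\lambda} = \iss_{\alpha}\,\Pi_{\lambda}$. In that case the two
assertions give condition (2) of theorem~\ref{main}, connectedness coming from
theorem~\ref{irreducible}. With theorem~\ref{general}(2) they also give condition (4).
If (4) holds, the rank of the Azumaya algebra is constant, and it is $n^2$ at the simple
points. So all points of $\rep_{\alpha}\,\Pi_{\lambda}$ are simple, hence smooth, and
(5) follows from theorem~\ref{general}(3).
\end{proof}

\section{Central singularities}

From now on $\alpha \in \Sigma_{\lambda}$. By the previous section
$X = \iss_{\alpha}\,\Pi_{\lambda}$ is an irreducible variety of dimension
$d = d(\alpha)$, and the complement $Z$ of the Azumaya locus is a proper closed subset.
The inequality below is known from \cite{CB:2001}, but it follows at once from
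irreducibility.

\begin{proposition} \label{codim}
If $\alpha = \beta_1 + \hdots + \beta_r$ with $r \geq 2$ and all
$\beta_i \in \Sigma_{\lambda}$, then $\sum_i d(\beta_i) \leq d-2$. Every component of
$Z$ has dimension at most $d-2$.
\end{proposition}

\begin{proof}
The direct sum of representations descends to the quotients and gives a morphism
\[
\azu_{\beta_1}\,\Pi_{\lambda} \times \hdots \times \azu_{\beta_r}\,\Pi_{\lambda}
\longrightarrow X
\]
with image in $Z$. Its fibers are finite by the Jordan-H\"older theorem, so the image has
dimension $\sum_i d(\beta_i)$. This number is therefore less than $d$, and both are even.
As the decomposition of $\alpha$ varies, the finitely many images cover $Z$.
\end{proof}

\begin{theorem} \label{central}
The singular locus of $\iss_{\alpha}\,\Pi_{\lambda}$ is $Z$. Hence $(3) \Rightarrow (1)$
holds in theorem~\ref{main}.
\end{theorem}

\begin{proof}
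Points outside $Z$ are smooth by proposition~\ref{simple}. A point $\xi \in Z$ is a sum
$\xi_1 + \hdots + \xi_r$ of $r \geq 2$ characters of simple modules, not necessarily
distinct, say of dimension vectors $\beta_1,\hdots,\beta_r$. The coadjoint action is
linear, so propositions~\ref{simple} and~\ref{codim} give
\begin{equation} \label{drop}
\dim \NQ \cdot \xi \ \leq\ \sum_i \dim \NQ \cdot \xi_i \ =\ \sum_i d(\beta_i) \ <\ d .
\end{equation}

Suppose that $X$ is smooth at $\xi$. As the $t_w$ generate $\C[X]$, there are necklaces
$w_1,\hdots,w_d$ such that $dt_{w_1},\hdots,dt_{w_d}$ form a basis of the cotangent
space at $\xi$, and hence at each point of an open neighborhood $U$ of $\xi$. Consider
the regular function $\Delta = \det(t_{[w_j,w_i]})_{i,j}$ on $X$, that is,
\[
\Delta(\eta) = \det \big( (w_i \cdot \eta)(w_j) \big)_{1 \leq i,j \leq d} .
\]
By \eqref{drop} the $w_i \cdot \xi$ are linearly dependent, so $\Delta(\xi) = 0$. If
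$\eta \in U \setminus Z$, then the $w_i \cdot \eta$ form a basis of $T_{\eta} X$ by
proposition~\ref{simple}(2). The matrix pairs this basis with the basis $dt_{w_j}$ of
$T^*_{\eta} X$, so $\Delta(\eta) \neq 0$.

The zero set of $\Delta$ in $U$ is thus nonempty and contained in $Z$. By Krull's
principal ideal theorem it has dimension at least $d-1$. This contradicts
proposition~\ref{codim}.
\end{proof}

Irreducibility and the dimension count do not by themselves produce singularities. Take
the path algebra of the quiver with two arrows $v_1 \to v_2$ and one arrow
$v_2 \to v_1$, and $\alpha = (1,1)$. The representation scheme is $\C^3$ and the
non-simple locus in the quotient is a point of codimension two, yet the quotient is the
smooth variety $\C^2$. It is the necklace bracket, through \eqref{drop}, that excludes
this for $\Pi_{\lambda}$.

\section{Noncommutative singularities}

Following \cite{LB:2002}, a point $\xi$ belongs to the \emph{$\alpha$-smooth locus} of
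$\Pi_{\lambda}$ if $\rep_{\alpha}\,\Pi_{\lambda}$ is smooth at all points of
$\pi^{-1}(\xi)$. In that paper this locus is found by comparing two slice theorems,
which reduces the problem to the case $\lambda = 0$ treated in \cite{BLB:2002}. The
standard formula \eqref{tangent} handles all $\lambda$ directly.

\begin{theorem} \label{noncommutative}
For $\alpha \in \Sigma_{\lambda}$, the scheme $\rep_{\alpha}\,\Pi_{\lambda}$ is smooth at
$M$ if and only if $\End(M) = \C$. Consequently the $\alpha$-smooth locus is
$\azu_{\alpha}\,\Pi_{\lambda}$, and $(5) \Rightarrow (1)$ holds in theorem~\ref{main}.
\end{theorem}

\begin{proof}
The scheme is irreducible and is smooth at a simple representation, so by
\eqref{tangent} its dimension is $\dim E - \dim \g + 1$. By \eqref{tangent} again, the
tangent space at $M$ has this dimension precisely when $\End(M) = \C$.

The fiber of $\pi$ over a point of the Azumaya locus consists of simple modules. The
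fiber over a point of $Z$ contains a direct sum of two nonzero modules, and the
projection onto one summand is a non-scalar endomorphism. This identifies the
$\alpha$-smooth locus. If $\Pi_{\lambda}$ is $\alpha$-smooth, then $Z$ is therefore
empty by theorem~\ref{general}(3), and $\alpha$ is minimal.
\end{proof}

This completes the proof of theorem~\ref{main}.

\begin{thebibliography}{19}

\bibitem{Artin:1969} M. Artin, {\it On Azumaya algebras and finite dimensional
representations of rings}, J. Algebra 11 (1969) 532--563.

\bibitem{BS:2021} G. Bellamy and T. Schedler, {\it Symplectic resolutions of quiver
varieties}, Selecta Math. 27 (2021), {\tt arXiv:1602.00164}.

\bibitem{BW:2000} Yu. Berest and G. Wilson, {\it Automorphisms and ideals of the Weyl
algebra}, Math. Ann. 318 (2000) 127--147.

\bibitem{BLB:2002} R. Bocklandt and L. Le Bruyn, {\it Necklace Lie algebras and
noncommutative symplectic geometry}, Math. Z. 240 (2002) 141--167, {\tt math/0010030}.

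\bibitem{BG:2003} K. A. Brown and I. Gordon, {\it Poisson orders, symplectic reflection
algebras and representation theory}, J. Reine Angew. Math. 559 (2003) 193--216.

\bibitem{CB:2001} W. Crawley-Boevey, {\it Geometry of the moment map for representations
of quivers}, Compositio Math. 126 (2001) 257--293.

\bibitem{CB:2003} W. Crawley-Boevey, {\it Normality of Marsden-Weinstein reductions for
representations of quivers}, Math. Ann. 325 (2003) 55--79, {\tt math/0105247}.

\bibitem{EG:2002} P. Etingof and V. Ginzburg, {\it Symplectic reflection algebras,
Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147
(2002) 243--348.

\bibitem{Ginzburg:2001} V. Ginzburg, {\it Non-commutative symplectic geometry, quiver
varieties, and operads}, Math. Res. Lett. 8 (2001) 377--400, {\tt math/0005165}.

\bibitem{HSS:2020} H.-C. Herbig, G. W. Schwarz and C. Seaton, {\it Symplectic quotients
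have symplectic singularities}, Compositio Math. 156 (2020) 613--646,
{\tt arXiv:1706.02089}.

\bibitem{LB:2001} L. Le Bruyn, {\it Simple roots of deformed preprojective algebras},
{\tt math/0107027} (2001).

\bibitem{LB:2002} L. Le Bruyn, {\it Noncommutative smoothness and coadjoint orbits},
J. Algebra 258 (2002) 60--70, {\tt math/0107028}.

\bibitem{LB:2008} L. Le Bruyn, {\it Noncommutative geometry and Cayley-smooth orders},
Chapman \& Hall/CRC (2008).

\bibitem{LBP:1990} L. Le Bruyn and C. Procesi, {\it Semisimple representations of
quivers}, Trans. Amer. Math. Soc. 317 (1990) 585--598.

\bibitem{Martino:2008} M. Martino, {\it Stratifications of Marsden-Weinstein reductions
for representations of quivers and deformations of symplectic quotient singularities},
Math. Z. 258 (2008) 1--28, {\tt math/0603562}.

\bibitem{Procesi:1987} C. Procesi, {\it A formal inverse to the Cayley-Hamilton
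theorem}, J. Algebra 107 (1987) 63--74.

\end{thebibliography}

\end{document}
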